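\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\cS}{\mathcal S}
\newcommand{\cG}{\mathcal G}
\newcommand{\cB}{\mathcal B}
\newcommand{\cJ}{\mathcal J}
\newcommand{\F}{\mathbb F}

\title{On the Common Randomness Capacity of Noisy Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the generation of common randomness by an arbitrary set of terminals in a directed network whose other nodes act as helpers. We first treat noiseless networks, where the problem is known as key-cast without an eavesdropper. Its capacity is shown to equal the multicast sum capacity, so nonlinear codes and keys that mix the sources give no gain. This answers a question of Langberg and Effros. We then treat arbitrary networks of independent discrete memoryless channels, with cycles, fading states known at both ends of a link, and independent sources observed by groups of nodes. Here channel noise is both an obstacle and a supply of randomness. We obtain a single-letter formula for the capacity, together with an exponential strong converse. The noisy problem had been solved by Venkatesan and Anantharam when every node is a terminal. The main step is to divide the entropy of the common value among the sources and the channel outputs in chronological order. This one division satisfies the constraints of all cuts simultaneously.
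\end{abstract}

\section{Introduction}
Common randomness is a random variable whose value is known to several separated parties. It is used in identification, in coding for arbitrarily varying channels, and as the raw material for secret keys. Ahlswede and Csisz\'ar \cite{AC} studied the rate at which two parties can generate it. Venkatesan and Anantharam \cite{VA98} determined this rate for two parties joined by a pair of noisy channels, where the noise itself supplies the randomness. They later extended their theorem to an arbitrary network of independent point-to-point channels \cite{VA00}. In that work \emph{all} nodes must learn the common value, and the solution is built on spanning arborescences. Often, however, only some nodes need the value, while the others forward data and contribute randomness. Requiring these helpers to agree as well can reduce the capacity to zero. Related multiparty models include broadcast discussion among nodes with overlapping sources \cite{Han}; see \cite{STW} for a survey.

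More recently, Langberg and Effros \cite{LE} studied the problem with helpers on noiseless networks, as a special case of key dissemination, or key-cast. One solution is to multicast bits from several sources to all terminals. However, the key may be any function of the sources, and the terminals need not recover any source bit. Langberg and Effros showed that such mixing can be of great help against an eavesdropper. Without an eavesdropper they proved that it does not help \emph{linear} codes. For general codes they left open both the benefit of mixing and the difficulty of computing the capacity \cite[Theorem~3.2 and the remark following it]{LE}. Later work addresses several keys and eavesdropping nodes \cite{LE2,SL}. To our knowledge, these two questions have remained open, as has the capacity of noisy networks with helpers.

In this paper we settle these problems. We first show that the noiseless capacity is the value of a linear program and is achieved by linear multicast. This also determines the secure key-cast capacity to within the capacity of the tapped links. We next show that mixing is useless in every deterministic network, even with broadcast and interference. Our main result, Theorem~\ref{thm:noisy}, gives the capacity of noisy networks for every set of terminals, with a strong converse. It does not follow from network equivalence \cite{KEM}, because replacing a channel by a bit pipe removes the randomness that the channel produces.

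Several of our tools are known. Defining rates by the chain rule is a device from the secret key converses of Csisz\'ar and Narayan \cite{CN04,CN08}. The strong converse uses the change of measure method of Tyagi and Watanabe \cite{TW}. Decoding a codeword and then extracting the noise is the idea of \cite{VA98,VA00}. We combine it with multiplexing over fading states \cite{GV} and with network coding \cite{ACLY,LYC,Jaggi,Ho}. What we add is Lemma~\ref{lem:alloc}, which turns an arbitrary interactive protocol into a feasible multicast rate vector.

\section{System Model}\label{sec:model}
The network is a finite directed multigraph $(V,E)$ without loops. Cycles are allowed. A nonempty set $D\subseteq V$ of terminals is given. A \emph{cut} is a set $U\subseteq V$ that omits at least one terminal, and $\partial U$ is the set of links from $U$ to $V\setminus U$. Logarithms are binary and $[x]^+=\max\{x,0\}$.

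There is a finite set $\cS$ of independent sources, which may be empty. Source $s$ produces a variable $\xi_s$ that is observed by a nonempty set $O_s$ of nodes. For a protocol of length $n$, a \emph{limited} source produces $n$ i.i.d.\ symbols with law $\Pi_s$ on a finite alphabet, and its rate is $\rho_s=H(\Pi_s)$. For an \emph{unlimited} source, $\xi_s$ may have any finitely supported law chosen by the designer, and $\rho_s=\infty$. We assume that no unlimited source is observed by all terminals, since the capacity is otherwise infinite.

Each link $e$ is a channel $W_e(y|x,a)$ with finite alphabets, used once per slot. Its state $A_{e,i}$ in slot $i$ is either constant or equal to the $i$th symbol of a fixed limited source observed by both ends of $e$. Different links may have the same state, as in reciprocal fading. An independent i.i.d.\ state known only to the receiver can be included in the output. Given the sources, the past and the current inputs, the outputs $Y_{e,i}$, $e\in E$, are independent with laws $W_e(\cdot|X_{e,i},A_{e,i})$.

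An $(M,n)$ protocol consists of deterministic maps of two kinds. The input $X_{e,i}$ is a function of the sources observed by the tail of $e$ and of the outputs that this node received before slot $i$. After slot $n$, each terminal $t$ computes $K_t\in\{1,\dots,M\}$ from all its observations. The sources may be revealed in full before the first slot, although our scheme uses them causally. The quality of a protocol is
\begin{equation}\label{eq:theta}
\theta=\sum_{k=1}^M\min\Big\{\Pr(K_t=k\text{ for all }t\in D),\ \frac1M\Big\}.
\end{equation}
Thus $1-\theta$ is the total variation distance between $(K_t)_{t\in D}$ and $(K,\dots,K)$ with $K$ uniform. A rate $R$ is achievable if there are $(M_n,n)$ protocols with $\liminf \frac1n\log M_n\ge R$ and $\theta_n\to1$. The common randomness capacity $C$ is the supremum of the achievable rates.

\section{Noiseless Networks}
In this section $\cS$ is a set of nodes, each with an unlimited private source, and there is no other randomness.

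\subsection{Key-Cast Capacity}
We first adopt the model of \cite{LE}. The graph is acyclic. The links transmit once, in topological order, and link $e$ carries at most $nc_e$ bits. All terminals must obtain the same exactly uniform key $K$ without error. The key-cast capacity is the supremum of the rates $H(K)/n$ that can be approached as $n\to\infty$.

\begin{theorem}\label{thm:keycast}
Without an eavesdropper, the key-cast capacity over all codes is
\begin{equation}\label{eq:lp}
C_0=\max\Big\{\sum_{s\in\cS}r_s:\ r\ge0,\ \ \sum_{s\in\cS\cap U}r_s\le\sum_{e\in\partial U}c_e\ \text{ for every cut }U\Big\}.
\end{equation}
It is achieved by linear codes whose key consists of source bits.
\end{theorem}

\begin{proof}
For achievability, source $s$ multicasts bits at rate $r_s$; the details are in Appendix~\ref{app:A}. For the converse, fix a code. The bits of a source serve only to select one of finitely many local encoding and decoding rules. We may therefore represent them by a finite-valued variable $\xi_s$. Order the sources arbitrarily and put
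\[
nr_s=I(K;\xi_s\mid\xi_{<s}).
\]
Since $K$ is a function of the sources, $n\sum_sr_s=H(K)$. Let $F\subseteq\cS$ and $s\in F$, and let $F_s$ be the set of members of $F$ that precede $s$. By independence,
\[
nr_s=H(\xi_s)-H(\xi_s|K,\xi_{<s})
\le H(\xi_s)-H(\xi_s|K,\xi_{F_s},\xi_{\cS\setminus F})
=I(K;\xi_s|\xi_{F_s},\xi_{\cS\setminus F}).
\]
Summing over $s\in F$ gives
\begin{equation}\label{eq:poly}
n\sum_{s\in F}r_s\le H(K\mid\xi_{\cS\setminus F}).
\end{equation}
Now take $F=\cS\cap U$ for a cut $U$. The variables $\xi_{\cS\setminus F}$ and the messages on $\partial U$ determine everything observed outside $U$, and hence $K$. The right side of \eqref{eq:poly} is thus at most $n\sum_{e\in\partial U}c_e$. So $r$ is feasible in \eqref{eq:lp}, and $H(K)\le nC_0$.
\end{proof}

By the max-flow min-cut theorem, \eqref{eq:lp} can be rewritten with one flow for each terminal. This linear program has polynomial size, so $C_0$ is computable in polynomial time for rational capacities. This answers both questions of \cite{LE} for the case without an eavesdropper.

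Suppose now that $K$ must also be independent of the messages on $\beta$, for every $\beta$ in a family $\cB$ of link sets. Determining this secure capacity $C_{\cB}$ is at least as hard as the multiple unicast problem, even when only single links are tapped \cite{LE}. Theorem~\ref{thm:keycast} gives an additive approximation.

\begin{corollary}\label{cor:secure}
Let $z=\max_{\beta\in\cB}\sum_{e\in\beta}c_e$. Then $[C_0-z]^+\le C_{\cB}\le C_0$.
\end{corollary}

The upper bound is Theorem~\ref{thm:keycast}. The lower bound follows from the hashing argument of Cai and Yeung \cite{CY}, which we recall in Appendix~\ref{app:A}.

\subsection{Broadcast and Interference}
In a general deterministic network, each node sends one symbol per slot and receives a fixed function of all symbols sent in that slot. Alphabets are finite, and protocols and $C$ are defined as in Section~\ref{sec:model}. The multicast sum capacity is the supremum of the total rates of independent uniform messages, one at each node of $\cS$, that all terminals can decode with vanishing error.

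\begin{theorem}\label{thm:det}
In every deterministic network, $C$ equals the multicast sum capacity.
\end{theorem}

\begin{proof}
Multicast messages are common randomness, which gives one inequality. For the other, take an $(M,n)$ protocol with $\theta\ge1-\epsilon$. Let $K$ be the output of one fixed terminal and put $\gamma=1+\epsilon\log M$. Fano's inequality gives $H(K|K_t)\le\gamma$ for all $t\in D$. Applied to an optimal coupling of $K$ with a uniform variable, it also gives $H(K)\ge\log M-\gamma$.

Define $r_s$ as in the previous proof, so that \eqref{eq:poly} holds, and let $R_s=[nr_s-\gamma]^+$. For every $F\subseteq\cS$ and $t\in D$,
\[
\sum_{s\in F}R_s\le\big[H(K|\xi_{\cS\setminus F})-\gamma\big]^+
\le H(K_t|\xi_{\cS\setminus F})=I(\xi_F;K_t|\xi_{\cS\setminus F}).
\]
Regard one run of the protocol as one use of a multiple access channel, in which node $s$ chooses the input $\xi_s$ and terminal $t$ receives $K_t$. The displayed inequalities say that $(R_s)$ lies in the random coding region of every receiver, for one product input law. It is therefore achievable at all receivers simultaneously \cite{Ahl74,EK}. Its sum rate per slot is at least
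\[
\frac{(1-(|\cS|+1)\epsilon)\log M-|\cS|-1}{n}.
\]
Letting $n\to\infty$ and $\epsilon\to0$ completes the proof.
\end{proof}

For linear deterministic networks over $\F_q$, the multicast capacity region is the cut-set region \cite{ADT,LKEC}. Hence $C$ is given by \eqref{eq:lp}, with the capacity of $\partial U$ replaced by $\log q$ times the rank of the transfer matrix from $U$ to $V\setminus U$.

\section{Noisy Networks}
We now return to the full model of Section~\ref{sec:model}.

\subsection{Capacity and Strong Converse}
Given input laws $P=(P_e(x|a))_{e\in E}$, put
\[
I_e=I(X_e;Y_e|A_e),\qquad H_e=H(Y_e|X_e,A_e).
\]
Both sources and links produce randomness, and we call the members of $\cG=\cS\cup E$ \emph{generators}. A source $s$ has supply $h_s=\rho_s$ and observer set $O_s$. A link $e$ has supply $h_e=H_e$, and its observer set $O_e$ consists of its head alone.

\begin{theorem}\label{thm:noisy}
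For every network and every set of terminals,
\begin{equation}\label{eq:cap}
C=\max_{P,\,r}\ \sum_{g\in\cG}r_g,
\end{equation}
where the maximum is subject to
\begin{align}
0\le r_g&\le h_g &&\text{for every }g\in\cG,\label{eq:supply}\\
\sum_{g:\,O_g\subseteq U}r_g&\le\sum_{e\in\partial U}I_e &&\text{for every cut }U.\label{eq:cut}
\end{align}
Moreover, for each $R>C$ there is $\gamma>0$ such that, for all large $n$, every $(M,n)$ protocol with $\log M\ge nR$ has $\theta\le2^{-\gamma n}$.
\end{theorem}

\begin{proof}
The complete argument is in Appendix~\ref{app:B}; we describe its two parts here. For achievability, each link uses one constant composition code for each state. After decoding, the receiver sorts its outputs by state and input letter. The law of the sorted outputs does not depend on the message, so they yield fresh random bits. Link $e$ thus acts both as a bit pipe of rate $I_e$ and as a source of rate $H_e$ at its head. A pipelined network code then delivers $r_g$ bits per slot from each generator to all terminals.

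For the converse, the proof of Theorem~\ref{thm:keycast} does not carry over. If the noise is treated as a source at the receiving node, then conditioning on the sources outside $U$ makes the links of $\partial U$ noiseless, and the bound $I_e$ is lost. Instead, we list the sources and then the channel \emph{outputs} in order of time. We charge each one with the information that it adds about the common value. Lemma~\ref{lem:alloc} shows that the charges inside any cut total at most the information that crosses it. We apply the lemma under a modified law for which the terminals always agree, and this gives the exponential bound.
\end{proof}

For $D=V$ and $\cS=\emptyset$, this is the setting of \cite{VA00}. For noiseless links and unlimited private sources, \eqref{eq:cap} reduces to \eqref{eq:lp}. So that formula remains valid with cycles and with any fixed tolerance $1-\theta<1$.

\subsection{Optimal Input Laws}
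Since $I_e$ is concave and $H_e$ is linear in $P_e$, \eqref{eq:cap} is a convex program. Its dual separates over the links. For weights $\lambda_U\in[0,1]$ on the cuts, write
\[
\alpha_g=\sum_{U\supseteq O_g}\lambda_U,\qquad \mu_e=\sum_{U:\,e\in\partial U}\lambda_U .
\]

\begin{corollary}\label{cor:dual}
With the convention $\infty\cdot0=0$,
\begin{equation}\label{eq:dual}
C=\min_\lambda\Big\{\sum_{s\in\cS}\rho_s[1-\alpha_s]^+
+\sum_{e\in E}\max_{P_e}\big(\mu_eI_e+[1-\alpha_e]^+H_e\big)\Big\}.
\end{equation}
If $D=\{t_1,t_2\}$, then also
\begin{equation}\label{eq:two}
C=\max_P\ \min_{U_1\not\ni t_1,\ U_2\not\ni t_2}
\Big\{\sum_{e\in\partial U_1}I_e+\sum_{e\in\partial U_2}I_e
+\sum_{g:\,O_g\not\subseteq U_1,\ O_g\not\subseteq U_2}h_g\Big\}.
\end{equation}
\end{corollary}

\begin{proof}
Fix $P$. By linear programming duality, the maximum over $r$ equals the minimum over $\lambda\ge0$ of $\sum_e\mu_eI_e+\sum_gh_g[1-\alpha_g]^+$. Replacing $\lambda_U$ by $\min\{\lambda_U,1\}$ does not increase this expression. We may thus restrict $\lambda$ to the compact convex set on which $0\le\lambda_U\le1$ and $\alpha_s\ge1$ for every unlimited source. There the expression is continuous, convex in $\lambda$ and concave in $P$. The minimax theorem gives \eqref{eq:dual}.

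For \eqref{eq:two}, replace infinite supplies by a large constant. The vectors $r$ that satisfy \eqref{eq:supply}, and \eqref{eq:cut} for the sets $U$ omitting $t$, are those that can be sent to $t$ by a flow. They form a polymatroid \cite{Meg} with rank function
\[
f_t(F)=\min_{U\not\ni t}\Big\{\sum_{e\in\partial U}I_e+\sum_{g\in F:\,O_g\not\subseteq U}h_g\Big\}.
\]
By Edmonds' polymatroid intersection theorem \cite{Edm}, the largest sum of a vector in both polymatroids is $\min_F\{f_{t_1}(F)+f_{t_2}(\cG\setminus F)\}$. Minimizing over $F$ for fixed $U_1,U_2$ gives \eqref{eq:two}.
\end{proof}

Formula \eqref{eq:dual} assigns each link a price $\mu_e$ for carrying information and a price $[1-\alpha_e]^+$ for producing randomness. An optimal input law therefore need not achieve the capacity of its link.

\section{Numerical Examples}
We write $h_2$ for the binary entropy function.

First, take unlimited sources $s_1,s_2,s_3$, relays $v_1,v_2,v_3$ and terminals $t_1,t_2,t_3$. Each $s_k$ has noiseless links of capacity $2$ to $t_k$ and to the two relays $v_j$ with $j\ne k$. Each $v_k$ has a link of capacity $1$ to $t_k$. The cut $V\setminus\{s_k,t_k\}$ gives $r_i+r_j\le1$ whenever $\{i,j,k\}=\{1,2,3\}$. The rates $r_k=1/2$ can be routed, so $C=3/2$. A single source achieves only $1$, while any family of cuts covering the three sources has total capacity at least $2$. Thus the fractional weights in \eqref{eq:dual} are needed once there are three terminals.

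Second, consider a network without sources. A root has a link to each of $N$ helpers, and each helper has a link to each of two or more terminals. All links are binary symmetric channels with crossover probability $p$. The cuts $\{t\}$ show that noise received by a terminal is useless. The cut $\{v\}\cup(D\setminus\{t\})$ limits the contribution of helper $v$ to $1-h_2(p)$. Each helper can send its own noise bits directly to the terminals, so
\[
C=N\min\{h_2(p),\,1-h_2(p)\}.
\]
Some values are given below.
\begin{center}
\begin{tabular}{c|ccccccc}
$p$ & 0 & 0.01 & 0.05 & 0.11 & 0.2 & 0.3 & 0.5\\ \hline
$C/N$ & 0 & 0.081 & 0.286 & 0.500 & 0.278 & 0.119 & 0
\end{tabular}
\end{center}
The capacity would be zero if all nodes had to agree, since the root observes nothing. It would also be zero if the channels were replaced by bit pipes.

Finally, let two terminals each be joined to one helper by a pair of opposite links. The two links of a pair are on together with probability $\pi$, independently of the other pair. A link carries one bit without noise when on, and has a constant output when off. The two states are the only sources. Here $I_e=\pi$ for uniform inputs and $H_e=0$, so $C=2\min\{h_2(\pi),\pi\}$. This is largest at $\pi\approx0.773$, where $C\approx1.546$, and it vanishes when the links are always on.

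\section{Conclusions}
We have determined the common randomness capacity of networks of independent point-to-point channels, for every set of terminals. It is optimal to extract uniform bits from the sources and the noise where they arise, and to multicast those bits. Above capacity, the quality of every protocol decays exponentially. For noiseless networks this shows that key-cast without an eavesdropper gains nothing from mixing or from nonlinear coding. Our results do not cover arbitrarily correlated sources or noisy networks with broadcast and interference. With an eavesdropper, they give only the bounds of Corollary~\ref{cor:secure}.

\appendix

\section{Proof of Theorem~\ref{thm:keycast} and Corollary~\ref{cor:secure}}\label{app:A}
We use the linear multicast theorem \cite{ACLY,LYC,Jaggi}. Consider an acyclic network with integer capacities, measured in symbols of $\F_q$, where $q$ exceeds the number of terminals. If the maximum flow from a node $\sigma$ to every terminal is at least $m$, then a linear code delivers $m$ symbols from $\sigma$ to all terminals without error. The following consequence is standard, and we prove it in the form needed here.

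\begin{lemma}\label{lem:multi}
Let $q>|D|$ be a prime power. Let $k_e$ and $m_g$ be nonnegative integers with
\begin{equation}\label{eq:intcut}
\sum_{g:\,O_g\subseteq U}m_g\le\sum_{e\in\partial U}k_e\qquad\text{for every cut }U.
\end{equation}
Call $m_g$ symbols of $\F_q$ known to the nodes of $O_g$ a batch of $g$.
\begin{enumerate}
\item[(i)] If the graph is acyclic, a linear code that sends $k_e$ symbols on each link $e$, in topological order, delivers one batch of every generator to all terminals.
\item[(ii)] In any graph, suppose that each generator supplies a batch at the start of each of the rounds $1,\dots,B$. Suppose that link $e$ carries $k_e$ symbols per round, which can be used from the next round on. Then a linear code delivers all batches to all terminals in $B+|V|-1$ rounds.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $m=\sum_gm_g$. Add a node $\sigma$ and a node for each generator $g$. Add an arc $\sigma\to g$ of capacity $m_g$, and arcs $g\to v$ of capacity $m$ for $v\in O_g$.

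Consider a partition separating $\sigma$ from a terminal $t$, and let $U$ be the set of original nodes on the side of $\sigma$. If an arc $g\to v$ leaves that side, the partition has capacity at least $m$. Otherwise, every $g$ with $O_g\not\subseteq U$ is on the side of $t$. The capacity is then at least $\sum_{g:O_g\not\subseteq U}m_g+\sum_{e\in\partial U}k_e\ge m$. So there is an integral flow of value $m$ from $\sigma$ to each terminal.

In case (i), apply the multicast theorem. Exactly $m$ symbols leave $\sigma$, so they are an invertible linear function of its message. We may therefore identify them with the batches. Any symbol on an arc $g\to v$ is a function of the batch of $g$, and $v$ can compute it locally.

In case (ii), form the time-expanded graph on the nodes $(v,b)$, $1\le b\le B+|V|$. It has memory arcs $(v,b)\to(v,b+1)$ of capacity $Bm$. For each link $e$ from $u$ to $v$, it has arcs $(u,b)\to(v,b+1)$ of capacity $k_e$. Attach the $b$th batch of $g$ to $\sigma$ and to the nodes $(v,b)$, $v\in O_g$, as above.

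Decompose the flow to $t$ into $m$ simple paths, each using at most $|V|-1$ links. For each $b\le B$, let a copy of each path traverse its $i$th link in round $b+i-1$. The copies of one path use a given link at most once per round, so the capacities are respected. Thus the maximum flow from $\sigma$ to $(t,B+|V|)$ is $Bm$. The expanded graph is acyclic, and we conclude as in case (i).
\end{proof}

To pass from real rates to integers, fix $q=2^\kappa>|D|$ and $0<\epsilon<1/2$. Suppose that $r\ge0$ satisfies the cut constraints for link rates $c_e$. Put
\begin{equation}\label{eq:round}
k_e=\lfloor\ell(1-\epsilon)c_e/\kappa\rfloor,\qquad m_g=\lfloor\ell(1-2\epsilon)r_g/\kappa\rfloor .
\end{equation}
Then \eqref{eq:intcut} holds for all large $\ell$. Indeed, if $\sum_{e\in\partial U}c_e=0$, both sides vanish. Otherwise the slack grows linearly in $\ell$, while rounding costs at most $|E|$.

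Now let $r$ be optimal in \eqref{eq:lp}, take the sources as the generators, and set $\ell=n$. By Lemma~\ref{lem:multi}(i), all terminals recover $m=\sum_sm_s$ uniform source symbols without error. The rate $\kappa m/n$ tends to $(1-2\epsilon)C_0$. This completes the proof of Theorem~\ref{thm:keycast}.

For Corollary~\ref{cor:secure}, assume $C_0>z$, take $\epsilon$ small, and choose $q>|\cB|$ as well. The symbols on $\beta\in\cB$ are linear forms in the $m$ source symbols. They span a space $L_\beta$ of dimension at most $z'=\lfloor nz/\kappa\rfloor$. Choose $m-z'$ linear forms in turn. Each must lie, for every $\beta$, outside the span of $L_\beta$ and the forms already chosen. This is possible because fewer than $q$ proper subspaces cannot cover $\F_q^m$. The values of these forms are uniform and independent of the symbols on each $\beta$. They form a key whose rate tends to $(1-2\epsilon)C_0-z$. \qed

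\section{Proof of Theorem~\ref{thm:noisy}}\label{app:B}
Let $C^*$ be the value of the program \eqref{eq:cap}--\eqref{eq:cut}. If $s$ is an unlimited source, then $O_s$ is a cut, and its constraint bounds $r_s$. All other rates are bounded by \eqref{eq:supply}. The feasible set is thus compact, and the maximum is attained.

\subsection*{Achievability}
We use two standard facts.
\begin{enumerate}
\item[(F1)] For a discrete memoryless channel $W$, an input law $p$ and $0\le R<I(p,W)$, there are codes of rate at least $R$ with vanishing maximal error probability, in which all codewords have the same type and this type tends to $p$ \cite{CK}.
\item[(F2)] Consider vectors of at most $\ell$ independent components, each drawn from one of finitely many fixed laws on finite alphabets, with total entropy $\ell H+o(\ell)$. For $0\le R<H$, there are deterministic maps to $\lfloor\ell R\rfloor$ bits whose total variation distance from uniform tends to zero. This follows from \cite{VV}, since the normalized self-information tends to $H$ in probability.
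\end{enumerate}

\begin{lemma}\label{lem:link}
Fix a link $e$, an input law $P_e$ and $0<\epsilon<1/2$. For large $\ell$ there are a set $\mathcal T_e$ of state sequences of length $\ell$, with probability tending to one, and a deterministic code for messages of $\lfloor\ell(1-\epsilon)I_e\rfloor$ bits, with the following property. The receiver outputs an estimate $\hat w$ and a string $N$ of $\lfloor\ell(1-\epsilon)H_e\rfloor$ bits. Uniformly over messages $w$ and state sequences in $\mathcal T_e$, the law of $(\hat w,N)$ is within total variation $o(1)$ of the law of $(w,N')$, where $N'$ is uniform.
\end{lemma}

\begin{proof}
Let $\Pi$ be the law of the state. For each $a$ with $\Pi(a)>0$, put $\ell_a=\lfloor(1-\epsilon/4)\ell\Pi(a)\rfloor$. Let $\mathcal T_e$ consist of the sequences in which each such $a$ occurs at least $\ell_a$ times.

For each $a$, take a code from (F1) of length $\ell_a$, with type tending to $P_e(\cdot|a)$ and rate $(1-\epsilon/4)I(X_e;Y_e|A_e=a)$. If this rate is zero, use a single codeword of such a type. Split the message among these codes, and send the codeword for $a$ in the first $\ell_a$ slots that have state $a$. Send a fixed letter in all other slots. For large $\ell$ the codes carry the required number of bits, and on $\mathcal T_e$ the error probability vanishes uniformly.

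Fix $w$ and a state sequence in $\mathcal T_e$. Sort the outputs of the used slots by their state and input $(a,x)$, keeping the time order within each class. The size of each class depends on neither $w$ nor the state sequence. The sorted vector therefore has one fixed product law, of entropy $(1-\epsilon/4)\ell H_e+o(\ell)$. If $H_e>0$, (F2) maps it to a nearly uniform string of the required length. If $H_e=0$, the string is empty.

The receiver performs this sorting with $\hat w$ in place of $w$. Its output differs from the one just described only when $\hat w\ne w$.
\end{proof}

Let $(P,r)$ attain $C^*$. Define $k_e$ and $m_g$ by \eqref{eq:round} with $c_e=I_e$. Fix $B$, and divide time into $B+|V|$ blocks of $\ell$ slots. In every block, each link uses Lemma~\ref{lem:link} to send $k_e$ field symbols, padded if necessary. In the first block it sends a fixed message. In block $b+1$ it sends the symbols of round $b$ of the code in Lemma~\ref{lem:multi}(ii).

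The $b$th batches are produced in block $b$, for $b\le B$. The batch of a link $e$ is the first $\kappa m_e$ bits of its string $N$. The batch of a limited source is extracted from its $\ell$ symbols in that block by (F2). An unlimited source supplies uniform symbols directly. By \eqref{eq:supply}, enough bits are available in each case. Each terminal outputs its decoded list of all batches.

Condition on everything that happened before a given block. The messages sent in that block are then fixed, and the source symbols of the block are independent of this past. Given those symbols as well, the links act independently. With probability $1-o(1)$, every state sequence lies in its set $\mathcal T_e$, and Lemma~\ref{lem:link} applies. Hence the new batches and the decoded messages are jointly within total variation $o(1)$ of independent uniform batches and correct messages. This holds uniformly over the past.

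We can therefore couple the protocol, block by block, with an ideal system that has noiseless links and independent uniform batches. As $B$ is fixed, the coupling fails with probability $o(1)$ when $\ell\to\infty$. In the ideal system, all terminals output the same uniform string of $B\kappa\sum_gm_g$ bits. For general $n$, take $\ell=\lfloor n/(B+|V|)\rfloor$. It follows that the rate
\[
\frac{B}{B+|V|}\,(1-2\epsilon)\,C^*
\]
is achievable. Letting $B\to\infty$ and $\epsilon\to0$ gives $C\ge C^*$.

\subsection*{Strong converse}
The following lemma requires no independence assumption.

\begin{lemma}\label{lem:alloc}
Let $Z_1,\dots,Z_J$ be finite-valued random variables, and let $K$ be a function of them. Put $u_j=I(K;Z_j|Z_{<j})$. Then
\[
\sum_ju_j=H(K),\qquad 0\le u_j\le H(Z_j|Z_{<j}).
\]
Let $\cJ\subseteq\{1,\dots,J\}$ be any set such that $K$ is a function of $T=(Z_j)_{j\in\cJ}$, and write $T_{<j}=(Z_i)_{i\in\cJ,\,i<j}$. Then
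\begin{equation}\label{eq:alloc}
\sum_{j\notin\cJ}u_j\le\sum_{j\in\cJ}\big[H(Z_j|T_{<j})-H(Z_j|Z_{<j})\big].
\end{equation}
\end{lemma}

\begin{proof}
The first assertions follow from the chain rule. Since $K$ is a function of $T$, we have $u_j\le I(T;Z_j|Z_{<j})$. Summed over all $j$, the terms $I(T;Z_j|Z_{<j})$ give $H(T)$. For $j\in\cJ$, the term equals $H(Z_j|Z_{<j})$, because $Z_j$ is part of $T$. Hence
\[
\sum_{j\notin\cJ}u_j\le H(T)-\sum_{j\in\cJ}H(Z_j|Z_{<j}).
\]
Finally, $H(T)=\sum_{j\in\cJ}H(Z_j|T_{<j})$.
\end{proof}

Fix an $(M,n)$ protocol with $\theta>0$, and put $\Delta=\log(1/\theta)$. List as $Z_1,\dots,Z_J$ first the source variables $\xi_s$, and then the outputs $Y_{e,i}$ in increasing order of $i$. Break ties in a fixed way. Let $\mathsf P$ be their joint law. For a source, $\mathsf P(z_j|z_{<j})$ does not depend on $z_{<j}$. For $Z_j=Y_{e,i}$, the pair $(X_{e,i},A_{e,i})$ is a function of $Z_{<j}$, and
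\[
\mathsf P(Z_j|Z_{<j})=W_e(Y_{e,i}|X_{e,i},A_{e,i}).
\]

\medskip\noindent\emph{Step 1: change of measure.}
Let $\mathcal E_k$ be the event that all terminals output $k$. For $z\in\mathcal E_k$ with $\mathsf P(\mathcal E_k)>0$, define
\[
\mathsf Q(z)=\frac{\mathsf P(z)}{\theta}\min\Big\{1,\frac1{M\,\mathsf P(\mathcal E_k)}\Big\},
\]
and put $\mathsf Q(z)=0$ elsewhere. By \eqref{eq:theta}, $\mathsf Q$ is a probability law. Under $\mathsf Q$ all terminals output the same value $K$. Moreover, $\mathsf Q\le\mathsf P/\theta$ and $\mathsf Q(K=k)\le1/(M\theta)$. From now on, all entropies and expectations are taken under $\mathsf Q$. We have
\begin{equation}\label{eq:com}
D(\mathsf Q\|\mathsf P)\le\Delta,\qquad H(K)\ge\log M-\Delta .
\end{equation}
Define
\[
L_j=\mathbb E[-\log\mathsf P(Z_j|Z_{<j})],\qquad d_j=L_j-H(Z_j|Z_{<j}).
\]
Each $d_j$ is a conditional divergence. So $d_j\ge0$, and $\sum_jd_j=D(\mathsf Q\|\mathsf P)\le\Delta$.

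\medskip\noindent\emph{Step 2: time averages.}
Let $\bar Q_e$ be the average over $i$ of the laws of $(A_{e,i},X_{e,i},Y_{e,i})$. Let $\bar I_e$ and $\bar H_e$ be the values of $I(X;Y|A)$ and $H(Y|X,A)$ under $\bar Q_e$. Write $j\sim e$ when $Z_j$ is an output of link $e$. Conditioning reduces entropy, and conditional entropy is concave in the joint law. Therefore
\begin{equation}\label{eq:concave}
\sum_{j\sim e}H(Z_j|Z_{<j})\le n\bar H_e,\qquad
\sum_{i=1}^nH(Y_{e,i}|A_{e,i})\le n(\bar I_e+\bar H_e).
\end{equation}
Let $\bar D_e$ be the divergence of $\bar Q_e(a,x,y)$ from $\bar Q_e(a,x)W_e(y|x,a)$. Directly from the definitions,
\begin{equation}\label{eq:cross}
\sum_{j\sim e}L_j=n(\bar H_e+\bar D_e).
\end{equation}
Together with \eqref{eq:concave}, this gives $n\bar D_e\le\sum_{j\sim e}d_j\le\Delta$.

For a limited source $Z_j=\xi_s$, let $\bar Q_s$ be the average law of its $n$ symbols. In the same way, $H(\xi_s)\le nH(\bar Q_s)$ and $L_j=nH(\bar Q_s)+nD(\bar Q_s\|\Pi_s)$. Hence $nD(\bar Q_s\|\Pi_s)\le d_j\le\Delta$.

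\medskip\noindent\emph{Step 3: rates and cuts.}
Apply Lemma~\ref{lem:alloc} under $\mathsf Q$. Put $r_s=u_j/n$ when $Z_j=\xi_s$, and put $r_e=\frac1n\sum_{j\sim e}u_j$. These numbers are nonnegative, and
\begin{equation}\label{eq:rates}
\sum_gr_g\ge\frac{\log M-\Delta}{n},\qquad r_e\le\bar H_e,\qquad
r_s\le H(\bar Q_s)\ \text{ for limited }s.
\end{equation}

Fix a cut $U$. Let $\cJ$ index the variables that are observed by at least one node outside $U$. Some terminal lies outside $U$, so $K$ is a function of $T=(Z_j)_{j\in\cJ}$. The left side of \eqref{eq:alloc} equals $n\sum_{g:O_g\subseteq U}r_g$. We bound the right side in two cases.

Suppose first that $Z_j$ is a source, or an output of a link with both ends outside $U$. In the latter case, the input and state of the link are functions of $T_{<j}$. In both cases, then, the law $\mathsf P(\cdot|Z_{<j})$ is a function of $T_{<j}$. Cross entropy is at least entropy, so $H(Z_j|T_{<j})\le L_j$. The term of index $j$ is thus at most $d_j$.

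Every other $j\in\cJ$ is an output $Y_{e,i}$ of a link $e\in\partial U$. The head of $e$ observes the state, so $A_{e,i}$ is a function of $T_{<j}$. By \eqref{eq:concave} and \eqref{eq:cross}, the terms belonging to $e$ total at most
\[
\sum_{i=1}^nH(Y_{e,i}|A_{e,i})-\sum_{j\sim e}(L_j-d_j)\le n\bar I_e+\sum_{j\sim e}d_j .
\]
Adding the two cases, we obtain
\begin{equation}\label{eq:approxcut}
\sum_{g:\,O_g\subseteq U}r_g\le\sum_{e\in\partial U}\bar I_e+\frac\Delta n
\qquad\text{for every cut }U.
\end{equation}

\medskip\noindent\emph{Step 4: the limit.}
Let $R>C^*$, and suppose that the exponential bound fails for every $\gamma>0$. Then there is a sequence of protocols with $n\to\infty$, $\log M\ge nR$ and $\Delta/n\to0$. The corresponding vectors $r$ are bounded: use \eqref{eq:rates} for links and limited sources, and \eqref{eq:approxcut} with $U=O_s$ for unlimited sources. Pass to a subsequence on which $r$ and all the laws $\bar Q_e$ converge.

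By Step 2 and Pinsker's inequality, $\bar Q_s\to\Pi_s$ for every limited source. For the same reason, the limit of $\bar Q_e$ has the true state law and the channel $W_e$. Let $P_e$ be its conditional input law. By continuity, $\bar I_e\to I_e$, $\bar H_e\to H_e$ and $H(\bar Q_s)\to\rho_s$.

By \eqref{eq:rates} and \eqref{eq:approxcut}, the limit of $r$ satisfies \eqref{eq:supply} and \eqref{eq:cut}, and its sum is at least $R$. This contradicts $R>C^*$. The exponential bound therefore holds for every $R>C^*$, and in particular $C\le C^*$. \qed

\end{document}
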